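\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{A sharp solution of Assani's counting problem in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Orlicz spaces on which the counting function
$N_tf(x)=\#\{k\ge1: f(T^kx)/k>1/t\}$ of an aperiodic measure-preserving
transformation grows at most linearly in $t$ are determined: they are those
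contained in $L\log\log L$. More generally, for Young functions $\Phi$ and
$\Psi$, the condition
\[
\liminf_{t\to\infty}\frac{\Phi(t)\Psi(t)}{t^2\log\log t}>0
\]
is shown to be necessary and sufficient for each of three properties: the
bound $N_tf=O(\Psi(t))$ almost everywhere for all $f\in L_\Phi$; the return
times property for the tail on $L_\Phi\times L_\Psi$; and the almost everywhere
convergence of $f(T^nx)g(T^{2n}x)/n$ to zero on $L_\Phi\times L_\Psi$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\mu)$ be a standard probability space and let $T$ be an invertible,
aperiodic, measure-preserving transformation of $X$; for instance, $T$ may be
ergodic and $\mu$ nonatomic. Throughout, functions are measurable and
nonnegative. The \emph{counting function} of $f$ and its maximal function are
\begin{equation}\label{eq:count}
N_tf(x)=\#\{k\ge1:\ t\,f(T^kx)>k\},\qquad
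N^*f(x)=\sup_{t\ge1}\frac{N_tf(x)}{t}.
\end{equation}

When $f$ is integrable, the sequence $f(T^kx)/k$ tends to zero for almost every
$x$. The \emph{counting problem} of Assani \cite{As97a} asks for which $f$ this
sequence belongs to weak $\ell^1$, that is, $N^*f(x)<\infty$. Its interest comes
from two equivalent formulations. By a theorem of Jamison, Orey and Pruitt
\cite{JOP}, it decides whether the weights $f(T^kx)$ satisfy the strong law of
large numbers for all integrable i.i.d.\ sequences. It also decides whether the
last term,
\begin{equation}\label{eq:rtt}
\frac{f(T^kx)\,g(\tau^ky)}{k},
\end{equation}
of the averages in Bourgain's return times theorem \cite{Bo89} tends to zero for
every second system $(Y,\nu,\tau)$ and every $g\in L^1(\nu)$.

Assani proved that $N^*f$ is finite almost everywhere for $f\in L^p$, $p>1$, and
for $f\in L\log L$; see \cite{As97a,As97b}. This was improved in 2004.

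\begin{theorem}[Demeter and Quas, \cite{DQ}]\label{thm:DQ}
If $f\in L\log\log L$, then $N^*f<\infty$ almost everywhere.
\end{theorem}

Integrability alone is not enough.

\begin{theorem}[Assani, Buczolich and Mauldin, \cite{ABM}]\label{thm:ABM}
If $T$ is ergodic, there is an $f\in L^1$ with $N^*f=\infty$ almost everywhere.
\end{theorem}

The known obstruction on the Orlicz scale lies at $L\log\log\log L$; see
\cite{DQ,CD}. The exact class, somewhere between the double and the triple
logarithm, has to our knowledge remained undetermined. Carro and Domingo-Salazar
\cite{CD} state a positive result for a space close to $L\log\log\log L$. Our
results conflict with that statement, as explained in Section~\ref{sec:compare}.

A wider gap remains for the last term of the double recurrence averages of
\cite{Bo90}, whose maximal function is
\[
R^*(f,g)(x)=\sup_{n\ge1}\frac{f(T^nx)\,g(T^{2n}x)}{n}.
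\]

\begin{theorem}[Assani and Buczolich, \cite{AB09,AB10a,AB10b}]\label{thm:AB}
The function $R^*(f,g)$ is finite almost everywhere if $g\in L^1$ and either
$f\in L^p$, $p>1$, or $f\in L(\log L)^{2\alpha}$, $\alpha>2$. If $T$ is ergodic,
there are $f,g\in L^1$ for which $R^*(f,g)$ is not finite almost everywhere.
\end{theorem}

We close both gaps, and we allow an Orlicz condition on each of the two
functions. By a \emph{Young function} we mean a convex
$\Phi:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and nowhere else. The Orlicz
space $L_\Phi$ consists of those $f$ for which $\Phi(af)$ is integrable for some
$a>0$. Here is the principal result.

\begin{maintheorem}\label{thm:A}
Let $\Phi$ and $\Psi$ be Young functions. Then, the following are equivalent:
\begin{enumerate}
\item[(1)] There is a $C>0$ such that, for all $f$ and all $\lambda>0$,
\[
\mu\Big\{\sup_{t\ge1}\frac{N_tf}{\Psi(t)}>\lambda\Big\}
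\le\frac{C}{\lambda}\Big(1+\int_X\Phi(f)\,d\mu\Big);
\]
\item[(2)] For every $f\in L_\Phi(\mu)$, one has
$\sup_{t\ge1}N_tf/\Psi(t)<\infty$ almost everywhere;
\item[(3)] To every $f\in L_\Phi(\mu)$ there corresponds a set $X_f$ of full
measure such that, for each $x\in X_f$, each probability-preserving system
$(Y,\nu,\tau)$ and each $g\in L_\Psi(\nu)$, the sequence \eqref{eq:rtt} tends to
zero for $\nu$-almost every $y$;
\item[(4)] For all $f\in L_\Phi(\mu)$ and $g\in L_\Psi(\mu)$, one has
$f(T^nx)g(T^{2n}x)/n\to0$ almost everywhere;
\item[(5)] $\displaystyle\liminf_{t\to\infty}\frac{\Phi(t)\Psi(t)}{t^2\log\log t}>0$.
\end{enumerate}
If \textup{(5)} fails, the supremum in \textup{(2)} is infinite almost everywhere
for some $f\in L_\Phi$, and $R^*(f,g)$ is infinite almost everywhere for some
$f\in L_\Phi$ and $g\in L_\Psi$.
\end{maintheorem}

Taking $\Psi(t)=t$, we see that $L\log\log L$ is the largest Orlicz space for the
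counting problem, and that it is also the exact replacement for
$L(\log L)^{2\alpha}$ in Theorem~\ref{thm:AB}. The implication from (5) to (2) in
this case is Theorem~\ref{thm:DQ}. The double logarithm can be divided between
the two functions in any way: the pair
$\big(L(\log\log L)^a,\,L(\log\log L)^b\big)$, $a,b\ge0$, satisfies (3) or (4)
exactly when $a+b\ge1$.

The necessity of $L\log\log L$ is not a feature of the Orlicz scale alone. It
holds for each sufficiently regular distribution taken separately.

\begin{maintheorem}\label{thm:B}
Let $\omega:[1,\infty)\to(0,1]$ be such that $s\,\omega(s)$ is nonincreasing.
Then, the following are equivalent:
\begin{enumerate}
\item[(1)] $N^*f<\infty$ almost everywhere whenever $\mu\{f>s\}\le\omega(s)$ for
all $s\ge1$;
\item[(2)] $\displaystyle\int_{e^e}^\infty\omega(s)\log\log s\,ds<\infty$.
\end{enumerate}
If \textup{(2)} fails, there is an $f$ with $\mu\{f>s\}\le\omega(s)$, $s\ge1$,
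for which $N^*f=\infty$ almost everywhere.
\end{maintheorem}

Our method resembles the one Kerman, Rawat and Singh \cite{KRS} use for the
Marcinkiewicz interpolation theorem. They pass to a model operator of Calder\'on
type and, by cutting $f$ at suitable heights, trap the distribution function of
its output between two expressions in the level sets of $f$. An Orlicz modular is
a weighted integral of a distribution function, so their problem becomes a
weighted inequality with one weight from each Young function.

The counting function is itself a distribution function, that of the sequence
$f(T^kx)/k$. Cutting $f$ into the pieces $f_j=2^j\chi_{\{2^j\le f<2^{j+1}\}}$
shows that $2^{-i}N_{2^i}f$ behaves like
\begin{equation}\label{eq:model}
\mathcal C_if=\sum_{j\ge0}A_{2^{i+j}}f_j,\qquad\text{where}\quad
A_Lh=\frac1L\sum_{k=1}^Lh\circ T^k .
\end{equation}
Here $\Phi$ supplies a weight in $j$ and $\Psi$ a weight in $i$. The lengths of
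the averages depend only on $i+j$, and this symmetry accounts for the product in
(5).

Section~\ref{sec:background} collects the tools we need.
Section~\ref{sec:counting} treats the counting function. Its upper estimate
applies the logarithmic convexity of weak $L^1$ twice: once in $j$, as in
\cite{DQ}, and once, after dualizing, in $i$. Its lower estimate comes from an
explicit periodic function whose height at $y$ is read off from a lacunary set of
binary digits of $y$. Section~\ref{sec:bilinear} gives the corresponding results
for $R^*$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:compare} contains consequences and
an example.

\section{Background}\label{sec:background}

\subsection{}\label{ss:young}
For Young functions $\Phi$ and $\Psi$ and integers $j\ge0$, put
\[
\varphi_j=2^{-j}\Phi(2^j),\qquad \psi_j=2^{-j}\Psi(2^j),\qquad \ell_j=\log(j+2).
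\]
Since $\Phi(t)/t$ and $\Psi(t)/t$ are positive and nondecreasing, so are
$\varphi_j$ and $\psi_j$. Condition (5) of Theorem~\ref{thm:A} is therefore
equivalent to the existence of a $c_0>0$ with
\begin{equation}\label{eq:cond}
\varphi_j\psi_j\ge c_0\,\ell_j\qquad\text{for all }j\ge0 .
\end{equation}
If $(\Phi,\Psi)$ satisfies (5), then so does $(\Phi(a\,\cdot),\Psi(b\,\cdot))$
for all $a,b>0$, because $\Phi(at)\Psi(bt)\ge\Phi(ct)\Psi(ct)$ with
$c=\min(a,b)$.

We call $f$ \emph{reduced} if its values lie in $\{0\}\cup[1,\infty)$. For such
$f$ we write
\[
E_j=\{2^j\le f<2^{j+1}\},\qquad f_j=2^j\chi_{E_j},\qquad j\ge0,
\]
so that
\begin{equation}\label{eq:modular}
\sum_{j\ge0}\varphi_j\|f_j\|_1=\sum_{j\ge0}\Phi(2^j)\mu(E_j)\le\int_X\Phi(f)\,d\mu .
\end{equation}

\subsection{}
Let
\[
Mh(x)=\sup_{I}\frac1{\#I}\sum_{k\in I}h(T^kx),
\]
the supremum being over finite intervals of integers $I$ which contain $0$. Each
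of these averages is a convex combination of a forward average from $x$ and a
backward average from $T^{-1}x$. The maximal ergodic theorem thus gives
$\mu\{Mh>\lambda\}\le2\|h\|_1/\lambda$. Note also that $A_Lh\le2Mh$.

The next lemma is the logarithmic convexity of weak $L^1$, due to Stein and Weiss
\cite{SW} and Kalton \cite{Ka}, applied to maximal functions. We include the
short proof.

\begin{lemma}\label{lem:SW}
For integrable $h_0,h_1,\dots$ and $\lambda>0$,
\[
\mu\Big\{\sum_{j\ge0}\frac{Mh_j}{\ell_j}>\lambda\Big\}
\le\frac{24}{\lambda}\sum_{j\ge0}\|h_j\|_1 .
\]
\end{lemma}

\begin{proof}
Set $u_j=Mh_j/\ell_j$ and $c_j=2\|h_j\|_1/\ell_j$, so that
$\mu\{u_j>s\}\le c_j/s$. Let $\lambda_j=\lambda(j+2)^{-2}$; these numbers have sum
less than $2\lambda/3$. If $\sum_ju_j(x)>\lambda$, then either some $u_j(x)$
exceeds $\lambda$, or
$\sum_ju_j(x)\chi_{\{\lambda_j<u_j\le\lambda\}}(x)>\lambda/3$. Now,
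\[
\int_{\{\lambda_j<u_j\le\lambda\}}u_j\,d\mu
\le\lambda_j\,\mu\{u_j>\lambda_j\}+\int_{\lambda_j}^\lambda\mu\{u_j>s\}\,ds
\le c_j(1+2\ell_j).
\]
The measure in question is therefore at most
$\lambda^{-1}\sum_jc_j(4+6\ell_j)\le12\lambda^{-1}\sum_jc_j\ell_j$.
\end{proof}

\subsection{}\label{ss:tower}
Our examples are built on $\Z$ and then moved to $X$. We write $\dens Z$ for the
density of a periodic set $Z\subset\Z$.

Given positive integers $P$ and $S$, Rokhlin's lemma provides a set
$\Omega\subset X$ such that the sets $T^y\Omega$, $0\le y<2^SP$, are disjoint and
their union has measure at least $1-2^{-S}$. For a $P$-periodic function $F$ on
$\Z$, define
\[
\tilde F(T^yz)=F(y),\qquad z\in\Omega,\quad 0\le y<2^SP,
\]
and let $\tilde F=0$ off this tower. For a $P$-periodic set $Z$, define
\[
\tilde Z=\{T^yz:\ z\in\Omega,\ y\in Z,\ 0\le y<(2^S-1)P\}.
\]
Then, for $v>0$,
\begin{equation}\label{eq:tower1}
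\mu\{\tilde F=v\}\le\dens\{F=v\},\qquad \mu(\tilde Z)\ge\dens Z-2^{1-S},
\end{equation}
and, for $x=T^yz\in\tilde Z$,
\begin{equation}\label{eq:tower2}
\tilde F(T^kx)=F(y+k),\qquad 0\le k\le P .
\end{equation}

\section{Results for the counting function}\label{sec:counting}

\subsection{A Calder\'on-type operator}
We first compare the distribution function $N_tf$ with the operator
\eqref{eq:model}.

\begin{lemma}\label{lem:twosided}
Let $f$ be reduced and $i\ge0$. Then $N_tf\ge2^i\,\mathcal C_if$ for $t>2^i$, and
$N_tf\le2^{i+2}\,\mathcal C_{i+2}f$ for $t\le2^{i+1}$.
\end{lemma}

\begin{proof}
We have $2^i\,\mathcal C_if(x)=\sum_j\#\{1\le k\le2^{i+j}:T^kx\in E_j\}$. Suppose
$T^kx\in E_j$. If $t>2^i$ and $k\le2^{i+j}$, then $tf(T^kx)>k$. If $t\le2^{i+1}$
and $tf(T^kx)>k$, then $k\le2^{i+j+2}$.
\end{proof}

The weighted inequality we need for $\mathcal C_i$ holds for arbitrary lengths of
averaging.

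\begin{theorem}\label{thm:model}
Let $h_0,h_1,\dots$ be integrable and let $L_{ij}$, $i,j\ge0$, be positive
integers. Then, for $\lambda>0$,
\[
\mu\Big\{\sup_{i\ge0}\ \sum_{j\ge0}\frac{A_{L_{ij}}h_j}{\ell_{\min(i,j)}}>\lambda\Big\}
\le\frac{288}{\lambda}\sum_{j\ge0}\|h_j\|_1 .
\]
\end{theorem}

\begin{proof}
The supremum is at most $U_1+U_2$, where
\[
U_1=2\sum_j\frac{Mh_j}{\ell_j},\qquad
U_2=\sup_i\frac1{\ell_i}\sum_jA_{L_{ij}}h_j .
\]
Lemma~\ref{lem:SW} gives $\mu\{U_1>\lambda\}\le48\lambda^{-1}\sum_j\|h_j\|_1$. It
remains to prove the same bound for $U_2$ with the constant $96$. For this we use
the standard device of discarding an exceptional set before dualizing.

Partition $G=\{U_2>\lambda\}$ into sets $G_i$ such that
$\sum_jA_{L_{ij}}h_j>\lambda\ell_i$ on $G_i$. Put
\[
V=\sum_i\frac{M\chi_{G_i}}{\ell_i},\qquad
G'=G\cap\{V\le48\},\qquad G_i'=G_i\cap G'.
\]
By Lemma~\ref{lem:SW}, $\mu\{V>48\}\le\mu(G)/2$, so $\mu(G')\ge\mu(G)/2$. Since
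$T$ preserves $\mu$,
\begin{equation}\label{eq:dual}
\frac{\lambda\mu(G)}2
\le\sum_i\frac1{\ell_i}\int_{G_i'}\sum_jA_{L_{ij}}h_j\,d\mu
=\sum_j\int_Xh_jH_j\,d\mu,
\end{equation}
in which
\[
H_j(z)=\sum_i\frac{\#\{1\le k\le L_{ij}:\ T^{-k}z\in G_i'\}}{\ell_i\,L_{ij}} .
\]

Fix $z$. If no point $T^{-k}z$, $k\ge1$, lies in $G'$, then $H_j(z)=0$. Otherwise
let $k_0\ge1$ be least with $x_0=T^{-k_0}z\in G'$. Every point counted in the
$i$th term of $H_j(z)$ has the form $T^{-m}x_0$ with $0\le m<L_{ij}$. That term is
thus at most $M\chi_{G_i}(x_0)/\ell_i$, whence $H_j(z)\le V(x_0)\le48$. Inserting
this in \eqref{eq:dual} completes the proof.
\end{proof}

\subsection{The weak-type inequality}

\begin{theorem}\label{thm:weak}
Suppose \eqref{eq:cond} holds. Then, for reduced $f$ and $\lambda>0$,
\[
\mu\Big\{\sup_{t\ge1}\frac{N_tf}{\Psi(t)}>\lambda\Big\}
\le\frac{C}{c_0\lambda}\int_X\Phi(f)\,d\mu,
\]
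where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Set $h_j=\varphi_jf_j$. If $2^i\le t\le2^{i+1}$, then $\Psi(t)\ge2^i\psi_i$, and
Lemma~\ref{lem:twosided} yields
\[
\frac{N_tf}{\Psi(t)}\le4\sum_j\frac{A_{2^{i+j+2}}h_j}{\psi_i\,\varphi_j}.
\]
With $m=\min(i,j)$, we have $\psi_i\varphi_j\ge\psi_m\varphi_m\ge c_0\ell_m$. The
result now follows from Theorem~\ref{thm:model} and \eqref{eq:modular}.
\end{proof}

\subsection{The extremal functions}\label{ss:extremal}
Like the construction in \cite{ABM}, ours spreads the mass of a function over
many heights. To motivate it, consider a point $x$ near which the function has
height $2^j$. We arrange that, within distance about $2^d$ of $x$ in a suitable
unit, the mass is shared equally among a constant multiple of $d$ heights, one of
which is often $2^{j+d}$. For an $i$ depending on $x$, the sum \eqref{eq:model}
then contains a positive portion of the harmonic series $\sum 1/d$. With $J$
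heights this gives $\log J$, which is the double logarithm of the largest value
of the function.

We turn to the details. Fix an integer $S\ge12$ and put
\[
J=2^S,\qquad B=12J,\qquad P=2^{14J},\qquad r_s=B+2^{s+1}\quad(0\le s\le S-1).
\]
Let $e_r(y)\in\{0,1\}$ be the parity of $\lfloor y/2^r\rfloor$, that is, the
$r$th binary digit of $y\in\Z$. Define
\begin{equation}\label{eq:label}
j(y)=\sum_{s=0}^{S-1}2^s\,e_{r_s}(y).
\end{equation}
This function is $P$-periodic and equidistributed on $\{0,\dots,J-1\}$.

Call $s\in\{2,\dots,S-2\}$ \emph{admissible} for $x\in\Z$ if
\[
e_{r_s}(x)=e_{r_{s+1}-1}(x)=0,
\]
and call $x$ \emph{regular} if at least $S/8$ values of $s$ are admissible for
it. All the digits involved are distinct. The number of admissible $s$ is
therefore binomial, with parameters $S-3$ and $1/4$, and its mean exceeds $S/8$
by at least $S/16$. By Hoeffding's inequality,
\begin{equation}\label{eq:regular}
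\dens\{x:\ x\text{ is not regular}\}\le e^{-S/128}.
\end{equation}

For $2\le s\le S-2$, let $\Delta_s$ be the set of integers $d$ with
$2^{s-1}<d<2^s$. It has at least $2^{s-2}$ elements. For $d\in\Delta_s$, let
\[
W_d=\{k\in\Z:\ 2^{B+4d}\le k<2^{B+4d+1}\}.
\]
These windows are pairwise disjoint and lie in $[1,P/2)$.

\begin{lemma}\label{lem:digits}
Let $s$ be admissible for $x$ and let $d\in\Delta_s$. Set
\[
j_0=\sum_{s'>s}2^{s'}e_{r_{s'}}(x),\qquad I=\{j_0,\dots,j_0+2^{s+1}-1\}.
\]
Then $j(x)+d\in I$. Further, if $k$ is uniformly distributed on $W_d$, then
\[
(x+k)\bmod 2^B,\qquad j(x+k),\qquad j(x+2k)
\]
are independent, and uniformly distributed on $\Z/2^B\Z$, $I$ and $I$,
respectively.
\end{lemma}

\begin{proof}
As $e_{r_s}(x)=0$, we have $j_0\le j(x)<j_0+2^s$, which gives the first
assertion. Next, observe that
\[
r_s+4\le B+4d\le r_{s+1}-4 .
\]
Thus $2k<2^{r_{s+1}-1}$ for $k\in W_d$. Since $e_{r_{s+1}-1}(x)=0$, adding $k$ or
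$2k$ to $x$ changes no digit in a position $r\ge r_{s+1}$. Hence $j(x+k)$ and
$j(x+2k)$ lie in $I$, and are determined there by the digits in the positions
$r_0,\dots,r_s$.

The number $u=x+k$ runs through a complete system of residues modulo $2^{B+4d}$.
So its digits in positions below $B+4d$ are independent fair bits. We have
$x+2k=2u-x$. If $u'\in[0,2^{r-1})$ denotes the residue of $u$ modulo $2^{r-1}$,
then
\[
e_r(2u-x)\equiv e_{r-1}(u)+\Big\lfloor\frac{2u'-x}{2^r}\Big\rfloor\pmod 2 .
\]
Now reveal the digits of $u$ in increasing order of position. Because
\[
B\le r_0-1<r_0<r_1-1<r_1<\dots<r_s<B+4d,
\]
each of the bits
\[
e_{r_0}(2u-x),\ e_{r_0}(u),\ e_{r_1}(2u-x),\ e_{r_1}(u),\ \dots,\ e_{r_s}(2u-x),\ e_{r_s}(u)
\]
is fair, conditionally on the preceding ones and on $u\bmod2^B$.
\end{proof}

\begin{theorem}\label{thm:example}
Let $D$ be a power of $2$ with $1\le D\le16^J$, and define
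\[
F(y)=\begin{cases}
16^{J+j(y)},& \text{if } D\,16^{J+j(y)}\text{ divides }y,\\
0,&\text{otherwise}.
\end{cases}
\]
Then $F$ is $P$-periodic, it has mean value $1/D$, and
\begin{equation}\label{eq:levels}
\dens\{F=16^m\}=\frac{16^{-m}}{JD},\qquad J\le m<2J .
\end{equation}
To each regular $x$ there corresponds an integer $t\in[1,2^{12J}]$ such that
\begin{equation}\label{eq:lower}
\#\{1\le k\le P:\ t\,F(x+k)>k\}\ge\frac{S}{128\,D}\,t .
\end{equation}
\end{theorem}

\begin{proof}
All the moduli $D16^{J+j}$, $0\le j<J$, divide $2^B$, while $j(y)$ depends only
on digits in positions above $B$. This gives the periodicity, \eqref{eq:levels}
and the mean value.

Let $x$ be regular and take $t=2^{B+1}16^{-J-j(x)}$, an integer between $1$ and
$2^{8J+1}$. Fix an admissible $s$ and $d\in\Delta_s$. Consider those $k\in W_d$
for which $j(x+k)=j(x)+d$ and $D16^{J+j(x)+d}$ divides $x+k$. Each of them
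satisfies
\[
t\,F(x+k)=2^{B+4d+1}>k .
\]
By Lemma~\ref{lem:digits}, their number is exactly
\[
2^{B+4d}\cdot2^{-s-1}\cdot D^{-1}16^{-J-j(x)-d}=2^{-s-2}\,\frac tD .
\]
Summing over $d\in\Delta_s$ gives at least $t/(16D)$. Summing then over the
admissible $s$, of which there are at least $S/8$, gives \eqref{eq:lower}.
\end{proof}

\section{Results for the bilinear tail}\label{sec:bilinear}

\subsection{The weak-type inequality}

\begin{theorem}\label{thm:bilinear}
Suppose \eqref{eq:cond} holds. Let $f$ and $g$ be reduced, with
$a=\int\Phi(f)\,d\mu$ and $b=\int\Psi(g)\,d\mu$ finite. Then
\[
\mu\{R^*(f,g)>\lambda\}\le72\Big(\frac{ab}{c_0\lambda}\Big)^{1/2},\qquad\lambda>0,
\]
and $f(T^nx)g(T^{2n}x)/n\to0$ almost everywhere.
\end{theorem}

\begin{proof}
We may assume $a,b>0$. Let $E_i'$ and $g_i$ be the level sets and pieces of $g$,
as in \S\ref{ss:young}. For $\kappa>0$, define
\[
U=\sum_j\frac{Mf_j}{\psi_j},\qquad V=\sum_i\frac{Mg_i}{\varphi_i},\qquad
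X_\kappa=\{U\le\kappa a\}\cap\{V\le\kappa b\}.
\]
By \eqref{eq:cond}, $1/\psi_j\le\varphi_j/(c_0\ell_j)$ and
$1/\varphi_i\le\psi_i/(c_0\ell_i)$. So Lemma~\ref{lem:SW} and \eqref{eq:modular}
give
\begin{equation}\label{eq:Xk}
\mu(X\setminus X_\kappa)\le\frac{48}{c_0\kappa}.
\end{equation}
We claim that, for all $\lambda>0$,
\begin{equation}\label{eq:BC}
\sum_{n\ge1}\mu\{x\in X_\kappa:\ f(T^nx)g(T^{2n}x)>\lambda n\}
\le\frac{24\,\kappa\,ab}{\lambda}.
\end{equation}
The weak-type inequality follows from \eqref{eq:Xk} and \eqref{eq:BC} with
$\kappa=(\lambda/(c_0ab))^{1/2}$. The convergence follows from the
Borel--Cantelli lemma on letting $\lambda\to0$ and $\kappa\to\infty$.

Put $L_{ij}=\lfloor2^{i+j+2}/\lambda\rfloor$. The left side of \eqref{eq:BC} is at
most $\sum_{i,j}\sigma_{ij}$, where
\[
\sigma_{ij}=\sum_{n=1}^{L_{ij}}
\mu\{x\in X_\kappa:\ T^nx\in E_j,\ T^{2n}x\in E_i'\}.
\]
Only pairs with $L_{ij}\ge1$ contribute, and for these
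$2L_{ij}+1\le12\cdot2^{i+j}/\lambda$.

Suppose first that $j\le i$. The substitution $z=T^{2n}x$ gives
\[
\sigma_{ij}=\int_{E_i'}
\#\{1\le n\le L_{ij}:\ T^{-2n}z\in X_\kappa,\ T^{-n}z\in E_j\}\,d\mu(z).
\]
Given $z$, let $n_0\ge1$ be least with $x_0=T^{-2n_0}z\in X_\kappa$; if there is
no such $n_0$, the integrand vanishes. Each $n$ that is counted satisfies
$n_0\le n\le L_{ij}$. Thus $T^{-n}z=T^{2n_0-n}x_0$ with $|2n_0-n|\le L_{ij}$, and
the integrand is at most
\[
(2L_{ij}+1)M\chi_{E_j}(x_0)\le\frac{12\cdot2^i}{\lambda}\,Mf_j(x_0).
\]
The point $x_0$ does not depend on $j$, and
$\sum_{j\le i}Mf_j(x_0)\le\psi_iU(x_0)\le\psi_i\kappa a$. Therefore
\[
\sum_i\sum_{j\le i}\sigma_{ij}
\le\frac{12\kappa a}{\lambda}\sum_i\Psi(2^i)\mu(E_i')
\le\frac{12\kappa ab}{\lambda}.
\]

Suppose next that $i<j$. This time we substitute $z=T^nx$, to get
\[
\sigma_{ij}=\int_{E_j}
\#\{1\le n\le L_{ij}:\ T^{-n}z\in X_\kappa,\ T^{n}z\in E_i'\}\,d\mu(z).
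\]
Let $n_0\ge1$ be least with $x_0=T^{-n_0}z\in X_\kappa$. For each $n$ counted,
$T^nz=T^{n+n_0}x_0$ with $0\le n+n_0\le2L_{ij}$. So the integrand is at most
$12\cdot2^j\lambda^{-1}Mg_i(x_0)$. Since
$\sum_{i<j}Mg_i(x_0)\le\varphi_j\kappa b$, these terms also contribute at most
$12\kappa ab/\lambda$. This proves \eqref{eq:BC}.
\end{proof}

\subsection{The extremal pairs}
We keep the notation of \S\ref{ss:extremal}.

\begin{theorem}\label{thm:pair}
Let $0<\alpha,\beta\le1$ and let $q$ be an integer, $0\le q\le J$. There are
$P$-periodic functions $F,G:\Z\to[0,2^{12J}]$, with mean values at most $4\alpha$
and $4\beta$ respectively, such that
\begin{equation}\label{eq:pair}
\max_{1\le n<P/2}\frac{F(x+n)\,G(x+2n)}{n}>\frac{16^q}{2}
\end{equation}
for all $x$ outside a $P$-periodic set of density at most
\[
e^{-S/128}+4\exp\Big(-\frac{\alpha\beta S}{128\cdot16^q}\Big).
\]
\end{theorem}

\begin{proof}
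Let $\xi_y,\eta_y$, $y\in\Z/P\Z$, be independent $\{0,1\}$-valued random
variables with
\[
\mathbb P(\xi_y=1)=\alpha\,16^{-J-j(y)},\qquad
\mathbb P(\eta_y=1)=\beta\,16^{j(y)-2J-q}.
\]
Set $F(y)=16^{J+j(y)}\xi_y$ and $G(y)=16^{2J+q-j(y)}\eta_y$. Both are bounded by
$16^{3J}$, and $\mathbb EF(y)=\alpha$, $\mathbb EG(y)=\beta$.

Fix a regular $x$, an admissible $s$ and $d\in\Delta_s$. Call $n\in W_d$
\emph{matched} if $j(x+n)-j(x+2n)=d$. By Lemma~\ref{lem:digits}, the proportion of
matched $n$ in $W_d$ is
\[
(2^{s+1}-d)\,2^{-2s-2}\ge2^{-s-2}.
\]
For a matched $n$, the event $\{\xi_{x+n}=\eta_{x+2n}=1\}$ has probability
$\alpha\beta\,2^{-B-4d}16^{-q}$, and on this event
\[
F(x+n)\,G(x+2n)=2^{B+4d}\,16^q>\tfrac12\,16^q\,n .
\]
Summed over the matched $n$ in $W_d$, these probabilities give at least
$2^{-s-2}\alpha\beta16^{-q}$. Summed further over $d\in\Delta_s$ and the
admissible $s$, they give at least $\theta=\alpha\beta16^{-q}S/128$.

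As $1\le n<P/2$, the residues of $x+n$ modulo $P$ are distinct, and so are those
of $x+2n$. The events are therefore independent, and \eqref{eq:pair} fails at $x$
with probability at most $e^{-\theta}$.

Consider the mean value of $F$, the mean value of $G$, and the density of the
regular $x$ at which \eqref{eq:pair} fails. By Markov's inequality, these exceed
$4\alpha$, $4\beta$ and $4e^{-\theta}$, respectively, with probability at most
$1/4$ each. So some realization satisfies all three bounds, and
\eqref{eq:regular} finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}: the sufficiency of (5)}
Assume (5). Given $f$, let $f'=f\chi_{\{f\ge1\}}$. Then $N_tf\le t+N_tf'$, and
$t/\Psi(t)\le1/\Psi(1)$ for $t\ge1$. For $\lambda>2/\Psi(1)$, the inequality in
(1) follows from Theorem~\ref{thm:weak} applied to $f'$. For smaller $\lambda$ it
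is trivial, once $C\ge2/\Psi(1)$.

By \S\ref{ss:young}, (1) also holds for each pair
$(\Phi(a\,\cdot),\Psi(\cdot/m))$, $a>0$, $m=1,2,\dots$. Hence, for $f\in L_\Phi$,
there is a set $X_f$ of full measure on which
\[
C_m(x)=\sup_{t\ge1}\frac{N_tf(x)}{\Psi(t/m)}<\infty\qquad\text{for all }m .
\]
The case $m=1$ is (2).

To obtain (3), we argue as Assani does for $L^1$. Let $x\in X_f$, suppose
$\Psi(g/m)$ is $\nu$-integrable, and let $p$ be a positive integer. As $\tau$
preserves $\nu$,
\begin{align*}
\sum_{k\ge1}\nu\{y:\ f(T^kx)g(\tau^ky)>k/p\}
&=\int_YN_{pg(y)}f(x)\,d\nu(y)\\
&\le N_1f(x)+C_{pm}(x)\int_Y\Psi(g/m)\,d\nu<\infty .
\end{align*}
The Borel--Cantelli lemma gives (3).

Finally, let $f\in L_\Phi$ and $g\in L_\Psi$. Both are integrable, so
$f(T^nx)/n$ and $g(T^{2n}x)/n$ tend to zero almost everywhere. In proving (4) we
may therefore discard the parts of $f$ and $g$ that are less than $1$. Then
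Theorem~\ref{thm:bilinear}, applied to a pair
$(\Phi(a\,\cdot),\Psi(b\,\cdot))$, gives (4). \qed

\subsection{Proof of Theorem~\ref{thm:A}: the necessity of (5)}
Suppose (5) fails. Multiplying $\Phi$ and $\Psi$ by constants, we may assume
$\Phi(1)=\Psi(1)=1$, so that $\varphi_m,\psi_m\ge1$. We have
$\liminf_m\varphi_m\psi_m/\log m=0$, and each large $m$ lies in an interval
$[12\cdot2^S,24\cdot2^S)$. By monotonicity, for every $q\ge1$ there is thus an
$S=S_q$ such that, with $J=2^S$,
\begin{equation}\label{eq:choice}
S\ge2^{7q+7}\,\varphi\,\psi,\qquad\text{where}\quad
\varphi=\varphi_{12J},\quad\psi=\psi_{12J}.
\end{equation}
Note that $\Phi(v)\le\varphi v$ and $\Psi(v)\le\psi v$ for $0\le v\le2^{12J}$.

\smallskip
\emph{Failure of \textup{(1)} and \textup{(2)}.} Let $D$ be the power of $2$ in
$[2^q\varphi,2^{q+1}\varphi)$; by \eqref{eq:choice}, $D\le S\le16^J$. Let $F_q$ be
the function of Theorem~\ref{thm:example}, and move it to $X$ as in
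\S\ref{ss:tower}. By \eqref{eq:tower1},
\[
\int_X\Phi(\tilde F_q)\,d\mu\le\varphi/D\le2^{-q}.
\]
By \eqref{eq:tower1}, \eqref{eq:tower2}, \eqref{eq:regular} and \eqref{eq:lower},
every $x$ outside a set of measure at most $3e^{-S_q/128}$ has a $t_q\ge1$ with
\[
\frac{N_{t_q}\tilde F_q(x)}{\Psi(t_q)}\ge\frac{S}{128\,D\psi}\ge2^q .
\]
These exceptional measures are summable in $q$. Put $f=\sup_q\tilde F_q$. Then
$\int\Phi(f)\,d\mu\le1$ and, for almost every $x$,
\begin{equation}\label{eq:tq}
N_{t_q}f(x)\ge2^q\,\Psi(t_q)\qquad\text{for all large }q .
\end{equation}
So the supremum in (2) is infinite almost everywhere, and (1) and (2) fail.

\smallskip
\emph{Failure of \textup{(3)}.} Fix an $x$ for which \eqref{eq:tq} holds. On some
probability space choose disjoint events of probabilities $2^{-q}/\Psi(t_q)$, one
for each large $q$. Let $\gamma$ equal $t_q$ on the $q$th event and $0$ off their
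union. Then $\mathbb E\Psi(\gamma)\le1$, while
\[
\sum_{k\ge1}\mathbb P\big(f(T^kx)\gamma>k\big)=\mathbb E\,N_\gamma f(x)=\infty .
\]
Realize independent copies of $\gamma$ as $g\circ\tau^k$ on a Bernoulli shift. By
the second Borel--Cantelli lemma, the sequence \eqref{eq:rtt} almost surely
exceeds $1$ infinitely often.

\smallskip
\emph{Failure of \textup{(4)}.} Apply Theorem~\ref{thm:pair} with $S=S_q$,
$\alpha=2^{-q}/\varphi$ and $\beta=2^{-q}/\psi$. This is allowed, since
$q\le S\le J$. Move the resulting functions $F_q$ and $G_q$ to $X$ by means of one
and the same tower. Then
\[
\int_X\Phi(\tilde F_q)\,d\mu\le4\cdot2^{-q},\qquad
\int_X\Psi(\tilde G_q)\,d\mu\le4\cdot2^{-q}.
\]
By \eqref{eq:choice}, $\alpha\beta S/(128\cdot16^q)\ge2^q$. Hence
$R^*(\tilde F_q,\tilde G_q)>16^q/2$ outside a set of measure at most
$3e^{-S_q/128}+4e^{-2^q}$, which is again summable. The functions
$f=\sup_q\tilde F_q$ and $g=\sup_q\tilde G_q$ therefore lie in $L_\Phi$ and
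$L_\Psi$, and $R^*(f,g)=\infty$ almost everywhere. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
If (2) holds, every $f$ under consideration is in $L\log\log L$, and
Theorem~\ref{thm:A} with $\Psi(t)=t$ gives (1).

Suppose (2) fails. For $S\ge12$ and $J=2^S$, put $a_S=16^{2J}\omega(16^{2J})$.
Since $s\,\omega(s)$ is nonincreasing,
\[
\int_{16^{2J}}^{16^{4J}}\omega(s)\log\log s\,ds\le C\,S\,2^S a_S ,
\]
so $\sum_SS\,2^Sa_S=\infty$. Choose $\varepsilon_S\in(0,1]$, tending to zero, with
$\sum_S\varepsilon_SS\,2^Sa_S=\infty$. Let $D_S$ be the least power of $2$ that is
at least $\max(1,\varepsilon_SS)$, and put
\[
K_S=\Big\lceil\frac{2}{2^SD_Sa_S}\Big\rceil .
\]
Then $D_S\le2S$, $S/D_S\to\infty$ and $\sum_S1/K_S=\infty$.

For each $S$, move the function $F$ of Theorem~\ref{thm:example}, with $D=D_S$,
to $X$. Split the base of the tower into $K_S$ sets of equal measure. Select one
of them uniformly at random, independently for different $S$. Let $f^{(S)}$ equal
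$\tilde F$ on the part of the tower above the selected set, and $0$ elsewhere.
The nonzero values of $f^{(S)}$ are the numbers $16^m$, $J\le m<2J$, and, by
\eqref{eq:levels},
\[
\mu\{f^{(S)}=16^m\}\le\frac{16^{-m}}{JD_SK_S}
\le\tfrac12\,a_S\,16^{-m}\le\tfrac12\,\omega(16^m).
\]
The ranges of $m$ belonging to different $S$ are disjoint. So, whatever the
selection, $f=\sup_Sf^{(S)}$ satisfies, for $s\ge1$,
\[
\mu\{f>s\}\le\frac12\sum_{16^m>s}\omega(16^m)
\le\frac{s\,\omega(s)}2\sum_{16^m>s}16^{-m}\le\omega(s).
\]

Let $Z_S$ be the set of regular integers for the parameter $S$. By
\eqref{eq:tower1} and \eqref{eq:regular}, almost every $x$ lies in $\tilde Z_S$
for all large $S$. Such an $x$ lies above the selected set with probability
$1/K_S$, and when it does, \eqref{eq:lower} gives $N^*f(x)\ge S/(128D_S)$. By the
second Borel--Cantelli lemma, this almost surely happens for infinitely many $S$.
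Fubini's theorem now provides a selection for which $N^*f=\infty$ almost
everywhere. \qed

\section{On the consequences of the condition}\label{sec:compare}

The choice $\Phi(t)=t$ in Theorem~\ref{thm:A} gives the exact rate of growth
behind Theorem~\ref{thm:ABM}.

\begin{corollary}
If $f\in L^1$, then $N_tf=o(t\log\log t)$ almost everywhere. If $w$ is positive
and nondecreasing on $[0,\infty)$ and $\liminf_{t\to\infty}w(t)/\log\log t=0$,
then there is an $f\in L^1$ with $\limsup_{t\to\infty}N_tf/(t\,w(t))=\infty$
almost everywhere.
\end{corollary}

\begin{proof}
Let $\Psi(t)=t\log\log(e^e+t)$. For $K\ge1$ we have
$N_tf\le Kt+N_t(f\chi_{\{f>K\}})$. So, by Theorem~\ref{thm:weak},
\[
\mu\Big\{\limsup_{t\to\infty}\frac{N_tf}{\Psi(t)}>\lambda\Big\}
\le\frac C\lambda\int_{\{f>K\}}f\,d\mu ,
\]
and the right side tends to zero as $K\to\infty$.

For the second assertion, apply Theorem~\ref{thm:A} with $\Phi(t)=t$ and the
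Young function $\Psi(t)=\int_0^{2t}w$, which satisfies
$t\,w(t)\le\Psi(t)\le2t\,w(2t)$. Since $N_tf$ is finite almost everywhere for each
$t$, an infinite supremum is an infinite upper limit.
\end{proof}

Next, recall the theorem of Jamison, Orey and Pruitt \cite{JOP}. Let $w_k>0$, and
suppose $s_n=w_1+\dots+w_n\to\infty$ and $w_n/s_n\to0$. Then
$s_n^{-1}\sum_{k\le n}w_kY_k\to\mathbb EY_1$ almost surely, for every integrable
i.i.d.\ sequence $(Y_k)$, if and only if $\#\{n:s_n/w_n\le t\}=O(t)$ as
$t\to\infty$. Let us call such weights \emph{good}.

\begin{corollary}
Let $T$ be ergodic. The weights $f(T^kx)$ are good for almost every $x$, for every
strictly positive $f\in L_\Phi$, if and only if
$\liminf_{t\to\infty}\Phi(t)/(t\log\log t)>0$.
\end{corollary}

\begin{proof}
By the ergodic theorem, $s_n/n\to\int f\,d\mu\in(0,\infty)$ for almost every $x$.
So, as observed in \cite{As97a}, the weights are good exactly when
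$N^*f(x)<\infty$. Apply Theorem~\ref{thm:A} with $\Psi(t)=t$, adding $1$ to the
counterexample to make it strictly positive.
\end{proof}

\begin{remark}
If the averages of a sequence converge, its $n$th term is $o(n)$. Thus (5) is
necessary for the return times theorem and for the double recurrence theorem on
$L_\Phi\times L_\Psi$. We do not claim that it is sufficient for the convergence
of those averages.
\end{remark}

We end by comparing Theorem~\ref{thm:B} with \cite{CD}. The space
$[L\log_3L]$ of that paper is defined by the finiteness of
\begin{equation}\label{eq:CD}
\int_0^1\frac{\sup_{0<t\le y}t\,f^*(t)}{y}\,\log_3\frac1y\ dy,
\end{equation}
where $f^*$ is the decreasing rearrangement of $f$ and
$\log_3v=1+\log_+\log_+\log_+v$.

\begin{example}
Write $\Lambda(s)=\log(e^e+s)$ and let
\[
\omega(s)=\frac1{s\,\Lambda(s)\,(\log\Lambda(s))^2}.
\]
Then $s\,\omega(s)$ decreases, and the integral in Theorem~\ref{thm:B} diverges.
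So there is an $f$ with $\mu\{f>s\}\le\omega(s)$, $s\ge1$, and $N^*f=\infty$
almost everywhere. This $f$ belongs to $L(\log\log L)^a$ for every $a<1$.
Moreover,
\[
t\,f^*(t)\le\frac{C}{\Lambda(1/t)\,(\log\Lambda(1/t))^2},\qquad 0<t<1,
\]
and the right side increases with $t$. The substitution $v=\log\log(1/y)$ shows
that \eqref{eq:CD} converges along with $\int^\infty v^{-2}\log v\,dv$.
\end{example}

It follows that $N^*$ does not map the space defined by \eqref{eq:CD} into weak
$L^1$, contrary to the statement in \cite{CD}. We have not located the source of
the discrepancy. No result of \cite{CD} is used here, and the example rests only
on the exact count in Theorem~\ref{thm:example}.

\begin{thebibliography}{99}

\bibitem{As97a} I. Assani, \emph{Strong laws for weighted sums of independent
identically distributed random variables}, Duke Math. J. \textbf{88} (1997),
217--246.

\bibitem{As97b} I. Assani, \emph{Convergence of the $p$-series for stationary
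sequences}, New York J. Math. \textbf{3A} (1997), 15--30.

\bibitem{AB09} I. Assani and Z. Buczolich, \emph{A maximal inequality for the tail
of the bilinear Hardy--Littlewood function}, Contemp. Math. \textbf{485} (2009),
7--11.

\bibitem{AB10a} I. Assani and Z. Buczolich, \emph{The $(L^p,L^q)$ bilinear
Hardy--Littlewood function for the tail}, Israel J. Math. \textbf{179} (2010),
173--187.

\bibitem{AB10b} I. Assani and Z. Buczolich, \emph{The $(L^1,L^1)$ bilinear
Hardy--Littlewood function and Furstenberg averages}, Rev. Mat. Iberoam.
\textbf{26} (2010), 861--890.

\bibitem{ABM} I. Assani, Z. Buczolich and R. D. Mauldin, \emph{An $L^1$ counting
problem in ergodic theory}, J. Anal. Math. \textbf{95} (2005), 221--241.

\bibitem{Bo89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets},
with an appendix by the author, H. Furstenberg, Y. Katznelson and D. S. Ornstein,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{69} (1989), 5--45.

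\bibitem{Bo90} J. Bourgain, \emph{Double recurrence and almost sure convergence},
J. Reine Angew. Math. \textbf{404} (1990), 140--161.

\bibitem{CD} M. J. Carro and C. Domingo-Salazar, \emph{The return times property
for the tail on logarithm-type spaces}, Discrete Contin. Dyn. Syst. \textbf{38}
(2018), 2065--2078.

\bibitem{DQ} C. Demeter and A. Quas, \emph{Weak-$L^1$ estimates and ergodic
theorems}, New York J. Math. \textbf{10} (2004), 169--174.

\bibitem{JOP} B. Jamison, S. Orey and W. Pruitt, \emph{Convergence of weighted
averages of independent random variables}, Z. Wahrscheinlichkeitstheorie Verw.
Gebiete \textbf{4} (1965), 40--44.

\bibitem{Ka} N. J. Kalton, \emph{Convexity, type and the three space problem},
Studia Math. \textbf{69} (1981), 247--287.

\bibitem{KRS} R. Kerman, R. Rawat and R. K. Singh, \emph{A sharp form of the
Marcinkiewicz interpolation theorem for Orlicz spaces}, Studia Math. (2020);
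arXiv preprint, November 2017.

\bibitem{SW} E. M. Stein and N. J. Weiss, \emph{On the convergence of Poisson
integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\end{thebibliography}

\end{document}
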